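# A short proof of eigenphase preservation for two-channel SUSY transformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Pupasov, Samsonov, Sparenberg and Baye on eigenphase preserving two-fold supersymmetric (SUSY) transformations. The behaviour at large distances is read off one linear system, which stays non-degenerate at infinity for all partial waves. The behaviour at the origin follows from one estimate based on Cramer's rule. This estimate also reveals an exceptional configuration, overlooked in the original statement, in which the formula for the scattering matrix is false. We prove the formula in every other case.

## 1. Introduction

A two-channel scattering matrix with equal thresholds is described by two eigenphase shifts and a mixing angle. Pupasov, Samsonov, Sparenberg and Baye [1] found a second-order SUSY transformation that changes only the mixing angle. It was later applied to neutron–proton scattering [2] and extended to any even number of channels [3]; see [4] for a review.

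The proof in [1] works with the superpotential $w=u'u^{-1}$ of a factorization solution $u$ whose determinant vanishes at infinity. Equal and unequal partial waves therefore require separate expansions. At the origin, singularity indices are followed through an intermediate Hamiltonian in four cases, one of which is set aside. Reference [2] relies on these calculations. Reference [3] obtains the limit of the transformation by inverting an asymptotic Wronskian. It does not derive the exchange of centrifugal terms or check that the transformed scattering solution vanishes at the origin.

We replace these expansions by two observations.

(i) The equations $Lu=Lu^*=0$ form a linear system for the coefficients of the transformation operator $L$. Although $u$ degenerates at infinity, this system does not. Its limit gives the rotation of the scattering matrix, and its derivative gives the exchange of centrifugal terms.

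(ii) Cramer's rule bounds the image of a regular solution directly, so the singularity indices of the new potential need not be computed.

The Wronskian formula for the two-fold superpotential and the sign argument for its regularity are retained from [1], and are reproved below. That a matrix intertwining operator is fixed by its leading coefficient and its kernel is well known; see, e.g., [5]. The form (8) of the transformation is that of the double commutation and binary Darboux methods [6, 7].

One correction is needed. Parts A and B of the theorem of [1] always hold, but parts C and D fail for certain factorization solutions, which we call *exceptional*. We prove C and D for all other solutions and disprove them for every exceptional one, so the statement obtained is sharp.

Section 2 fixes notation and constructs $u$. Section 3 proves the theorem. Section 4, which that proof does not use, treats the exceptional case and gives an explicit example.

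## 2. Two-channel scattering with equal thresholds

Let $H_0=-\partial_r^2+V_0$, where $V_0$ is a real symmetric $2\times2$ matrix, locally bounded on $(0,\infty)$. If $V_0$ is discontinuous, second derivatives are understood almost everywhere. We assume

$$
V_0=\nu(\nu+1)r^{-2}+\mathrm O(1)\quad(r\to0),\qquad
V_0=\Lambda r^{-2}+\mathrm o(r^{-2})\quad(r\to\infty).
\tag{1}
$$

Here $\Lambda=l(l+1)$, $l=\mathrm{diag}(l_1,l_2)$ and $\nu=\mathrm{diag}(\nu_1,\nu_2)$, with integers $\nu_j\ge l_j\ge0$ and $l_2=l_1+2m$, $m\in\mathbb Z$. Such potentials are called *physical*. The exponential decrease of the interaction assumed in [1] is not needed. We put $\bar l=\mathrm{diag}(l_2,l_1)$ and $\bar\Lambda=\bar l(\bar l+1)$. A star denotes entrywise complex conjugation.

For vector or matrix solutions $\phi,\psi$ at energies $E_\phi,E_\psi$, the Wronskian satisfies

$$
\mathrm W[\phi,\psi]=\phi^T\psi'-\phi'^T\psi,\qquad
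\mathrm W[\phi,\psi]'=(E_\phi-E_\psi)\,\phi^T\psi .
\tag{2}
$$

The only result we quote is Levinson's theorem on asymptotic integration [8]. *If a constant matrix $A$ has a basis of eigenvectors $v_j$ with eigenvalues $\alpha_j$, and $\int^\infty\|K(t)\|\,dt<\infty$, then $dY/dt=(A+K)Y$ has a basis of solutions $e^{\alpha_jt}(v_j+\mathrm o(1))$, $t\to\infty$.* Taking $Y=(\psi,\psi')$ with $t=r$, and then $Y=(\psi,r\psi')$ with $t=-\ln r$, gives two familiar facts.

**(I)** At energy $k^2\ne0$, a basis of solutions is formed by the columns of two matrices $f(\pm k,r)=e^{\pm ikr}(1+\mathrm o(1))$, $r\to\infty$. Their derivatives are $\pm ik\,e^{\pm ikr}(1+\mathrm o(1))$.

**(II)** At any energy there is a basis with leading terms $e_jr^{\nu_j+1}$ and $e_jr^{-\nu_j}$ as $r\to0$, where $e_1,e_2$ are the coordinate vectors. Every non-zero vector solution satisfies $\psi=r^s(c+\mathrm o(1))$ and $\psi'=r^{s-1}(sc+\mathrm o(1))$, where $c\ne0$ and $s$ is one of these exponents.

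A solution is *regular* if it vanishes at the origin. By (II), the regular vector solutions of $H_0$ at a given energy are $\mathrm O(r)$, form a two-dimensional space and have zero mutual Wronskians. For $k>0$, this and (I) show that there is exactly one regular matrix solution of the form

$$
\Psi_0=e^{-ikr}e^{il\pi/2}-e^{ikr}e^{-il\pi/2}S_0(k)+\mathrm o(1)\qquad(r\to\infty),
\tag{3}
$$

and that $S_0$ is unitary and symmetric. This is the scattering matrix, written in [1] in terms of the Jost matrix. Its eigenphase shifts and mixing angle are defined by

$$
S_0=R(\epsilon_0)\,\mathrm{diag}(e^{2i\delta_{0;1}},e^{2i\delta_{0;2}})\,R(\epsilon_0)^T,\qquad
R(\epsilon)=\begin{pmatrix}\cos\epsilon&-\sin\epsilon\\ \sin\epsilon&\cos\epsilon\end{pmatrix}.
\tag{4}
$$

Now fix $\chi>0$ and a choice of upper or lower signs, and set

$$
k_1=\chi(1+i),\qquad E_1=k_1^2=2i\chi^2,\qquad
n=\begin{pmatrix}1\\ \mp i\end{pmatrix},\qquad
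J=\begin{pmatrix}0&\mp1\\ \pm1&0\end{pmatrix}.
$$

Then $n^Tn=0$ and $Jn=in$. Conjugation by $J$ exchanges the entries of a diagonal matrix.

**Lemma 1.** *There is a unique matrix solution $u=(p,q)$ at energy $E_1$ such that*

$$
p\ \text{is regular},\qquad e^{ik_1r}p\to n,\qquad e^{-ik_1r}q\to\pm in\qquad(r\to\infty).
\tag{5}
$$

*The column $q$ is not regular, $\mathrm W[u,u]=0$, and*

$$
\Omega\equiv\frac{\mathrm W[u,u^*]}{4i\chi^2}=\begin{pmatrix}P&z\\ z^*&-Q\end{pmatrix},\qquad
P=\int_0^r|p|^2dt,\quad Q=\int_r^\infty|q|^2dt,\quad z'=p^Tq^*.
\tag{6}
$$

*In particular, $D\equiv-\det\Omega=PQ+|z|^2>0$ for all $r>0$.*

*Proof.* A vector solution $x$ at energy $E_1$ has $\mathrm W[x,x^*]'=4i\chi^2|x|^2$. This Wronskian vanishes at the origin if $x$ is regular, and at infinity if $x$ decays. Hence no non-zero solution is both regular and decaying. The map sending a regular solution to its coefficient of the growing solution $f(-k_1,r)$ is therefore a bijection onto $\mathbb C^2$. This determines $p$, while $q=\pm if(k_1,r)n$.

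The matrix $\Omega$ is Hermitian by its definition, and (2) with the boundary values just noted gives (6). Finally, the constant $\mathrm W[p,q]$, evaluated at infinity, is a multiple of $n^Tn=0$. ∎

This $u$ is the factorization solution of [1]. The hypotheses there imply (5), and nothing more will be used. By (II), as $r\to0$,

$$
p=r^\sigma(a+\mathrm o(1)),\qquad q=r^{-\mu}(b+\mathrm o(1)),
\tag{7}
$$

with non-zero vectors $a,b$, an integer $\sigma\ge1$, and $\mu\in\{\nu_1,\nu_2\}$. If $\mu\le1$, then $z'$ is bounded near the origin, so $z(0)$ exists. We call $u$ **exceptional** if

$$
\mu\le1\quad\text{and}\quad z(0)=0 .
$$

This never happens when $\nu_1,\nu_2\ge2$, as in the example of [1]. Nor does it happen for a diagonal $V_0$ with $l_1\ne l_2$: neither component of $q$ is then regular, so $\mu=\max\nu_j\ge2$.

## 3. Eigenphase preserving two-fold SUSY transformations

### 3.1. The two-fold transformation

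Define

$$
y=u^*\Omega^{-1},\qquad W_2=yu^T,\qquad B=E_1+yu'^T,
$$

$$
L=-H_0+B-W_2\,\partial_r,\qquad V_2=V_0-2W_2',\qquad H_2=-\partial_r^2+V_2 .
$$

If $H_0\psi=E\psi$ with $E\ne E_1$, then

$$
L\psi=(E_1-E)(\psi-y\omega),\qquad \omega=\frac{\mathrm W[u,\psi]}{E_1-E},\qquad \omega'=u^T\psi .
\tag{8}
$$

Since $\omega''=2u'^T\psi+(E_1-E)\omega$, the product rule gives $(y\omega)''=y''\omega+2W_2'\psi+(E_1-E)y\omega$. Equivalently,

$$
(H_2-E)(\psi-y\omega)=-[(H_2-E_1)y]\,\omega .
$$

For $\psi=u^*$ we have $\omega=\Omega$ and $\psi-y\omega=0$, so $(H_2-E_1)y=0$. The right-hand side therefore vanishes for every $\psi$, and $H_2L\psi=EL\psi$.

We have just seen that $Lu^*=0$. Also $Lu=-y\mathrm W[u,u]=0$. These two conditions determine $L$. Indeed, suppose that $uc+u^*d$, with constant vectors $c,d$, vanishes at some point together with its derivative. Its Wronskians with $u$ and $u^*$ give $\Omega d=0$ and $\Omega^*c=0$ there, so $c=d=0$. The values and first derivatives of the four columns of $u,u^*$ thus span $\mathbb C^4$ at each point. Consequently:

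**(U)** *$L$ is the only operator with leading term $\partial_r^2$ that annihilates $u$ and $u^*$.*

To compare with [1], take an interval where $w=u'u^{-1}$ exists. There $\mathrm W[u,u]=0$ means $w^T=w$, so

$$
\mathrm W[u,u^*]=u^T(w^*-w)u^* .
\tag{9}
$$

Hence $\tilde u=(w-\partial_r)u^*=(w-w^*)u^*$ is invertible. With $\tilde w=\tilde u'\tilde u^{-1}$, the chain $(\tilde w-\partial_r)(w-\partial_r)$ annihilates $u$ and $u^*$. By (U) it equals $L$, and $W_2=w+\tilde w$. Thus $L$ and $V_2$ are the operator and the potential of [1].

### 3.2. Main theorem

The scattering matrix $S_2$ of $H_2$ is defined by (3) with $\bar l$ in place of $l$. In [1] only physical $V_2$ are admitted. This ensures that $S_2$ is unique, and it plays no other role below.

**Theorem 1.** *Let $u$ satisfy (5). The two-fold transformation with factorization solutions $u,u^*$ and energies $E_1,E_1^*$ has the following properties.*

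**A.** *The potential $V_2$ is real, symmetric and free of singularities for $r>0$, and*

$$
W_2=4i\chi^2u^*\,\mathrm W[u,u^*]^{-1}u^T=4i\chi^2(w^*-w)^{-1},
$$

*the last expression being valid wherever $w$ exists.*

**B.** *As $r\to\infty$, $V_2=\bar l(\bar l+1)r^{-2}+\mathrm o(r^{-2})$.*

*Unless $u$ is exceptional, the following also hold for every $k>0$.*

**C.** *The scattering matrix is $S_2=OS_0O^T$, with the real orthogonal matrix*

$$
O(k)=e^{i\bar l\pi/2}\,\frac1{\sqrt{k^4+4\chi^4}}
\begin{pmatrix}-k^2&\mp2\chi^2\\ \pm2\chi^2&-k^2\end{pmatrix}e^{-il\pi/2}.
$$

**D.** *The eigenphase shifts and the mixing angle of $S_2$ are*

$$
\delta_{2;1}=\delta_{0;2},\qquad \delta_{2;2}=\delta_{0;1},\qquad
\epsilon_2=\epsilon_0\pm(-1)^m\arctan\frac{k^2}{2\chi^2}.
$$

*Proof.* **A.** The two formulae are the definition of $W_2$ and (9). Since $\Omega$ is Hermitian and invertible, $W_2=u^*\Omega^{-1}u^T$ is Hermitian and continuously differentiable. By (U), conjugating the coefficients of $L$ leaves it unchanged. Hence $B$ and $W_2$ are real, and $W_2$ is symmetric.

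**B.** We treat the two columns of $u$ together. Put $g=e^{-\kappa r}p$ for $\kappa=-ik_1$, and $g=\mp ie^{-\kappa r}q$ for $\kappa=ik_1$. In both cases $\kappa^2=-E_1$, $g\to n$, $g'\to0$ and

$$
(e^{2\kappa r}g')'=e^{2\kappa r}V_0g .
$$

Integrate from $r_0=1$ if $\mathrm{Re}\,\kappa>0$, and from $r_0=\infty$ otherwise. Up to an exponentially small term, $g'(r)=\int_{r_0}^re^{2\kappa(t-r)}V_0g\,dt$. Since $t^2V_0g\to\Lambda n$, dominated convergence in the variable $t-r$ gives

$$
r^2g'\to\frac{\Lambda n}{2\kappa},\qquad g''=V_0g-2\kappa g'=\mathrm O(r^{-2}).
\tag{10}
$$

The equation $Lu=0$ now reads

$$
Bg-W_2(\kappa g+g')=E_1g .
\tag{11}
$$

The two equations (11) and their conjugates form a linear system for the $2\times4$ matrix $(B,-W_2)$. Its coefficient matrix tends to the matrix with columns $(n,\kappa n)$ and $(n^*,\kappa^*n^*)$, $\kappa\in\{ik_1,-ik_1\}$. This limit is invertible because $n$ and $n^*$ are independent. The solution therefore converges to that of the limiting system $Bn-\kappa W_2n=E_1n$. As $2\chi^2Jn=E_1n$, we obtain

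$$
B\to2\chi^2J,\qquad W_2\to0 .
\tag{12}
$$

Differentiating (11) gives a system for $r^2(B',-W_2')$ with the same coefficient matrix:

$$
r^2B'g-r^2W_2'(\kappa g+g')=(E_1-B)\,r^2g'+W_2\,r^2(\kappa g'+g'').
$$

By (10), (12) and $J\Lambda=\bar\Lambda J$, its right-hand side tends to

$$
\frac{(E_1-2\chi^2J)\Lambda n}{2\kappa}=\frac{E_1(\Lambda-\bar\Lambda)n}{2\kappa}=-\kappa\,\frac{\Lambda-\bar\Lambda}{2}\,n .
$$

Hence $r^2B'\to0$ and $r^2W_2'\to(\Lambda-\bar\Lambda)/2$. It follows that $r^2V_2\to\bar\Lambda$.

**C.** Put $U=2\chi^2J-k^2$ and $\rho=\sqrt{k^4+4\chi^4}$, so that $UU^T=\rho^2$ and $O=\rho^{-1}e^{i\bar l\pi/2}Ue^{-il\pi/2}$. From $Jl=\bar lJ$ and $e^{i(\bar l-l)\pi/2}=(-1)^m$ we get

$$
O=\frac{2\chi^2J-(-1)^mk^2}{\rho}=R(\theta)J,\qquad
\theta=\pm(-1)^m\arctan\frac{k^2}{2\chi^2}.
\tag{13}
$$

Thus $O$ is real and orthogonal. By (12), $L\Psi_0=U\Psi_0+\mathrm o(1)$ at infinity. So $H_2$ has the solution

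$$
\Psi_2\equiv\rho^{-1}(L\Psi_0)\,O^T
=e^{-ikr}e^{i\bar l\pi/2}-e^{ikr}e^{-i\bar l\pi/2}\,OS_0O^T+\mathrm o(1).
\tag{14}
$$

It remains to show that $\Psi_2$ is regular. Let $\psi$ be a regular vector solution of $H_0$ at energy $k^2$. By (8), we need $y_1\omega_1+y_2\omega_2\to0$ as $r\to0$, where $y_j$ are the columns of $y$ and $\omega_j$ the components of $\omega$. Write $\lesssim$ for an inequality that holds up to a constant factor for small $r$. The power laws (7) give

$$
r|p|^2\lesssim P,\qquad r|q|^2\lesssim Q .
\tag{15}
$$

Cramer's rule applied to (6) gives

$$
y_1=\frac{Qp^*+z^*q^*}{D},\qquad y_2=\frac{zp^*-Pq^*}{D}.
\tag{16}
$$

Since $PQ\le D$ and $|z|^2\le D$, (15) implies

$$
|y_1|^2\lesssim\frac{Q}{rD}\le\frac1{rP},\qquad |y_2|^2\lesssim\frac{P}{rD}.
$$

Both $p$ and $\psi$ are regular, so $\omega_1=\int_0^rp^T\psi\,dt$. The Cauchy–Schwarz inequality gives $|\omega_1|^2\lesssim Pr^3$, and hence $y_1\omega_1=\mathrm O(r)$.

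For the other term, put $M=\max(\mu,2)$. Then

$$
\frac DP=Q+\frac{|z|^2}{P}\gtrsim r^{1-2M}.
$$

If $\mu\ge2$, the first summand gives this bound. Otherwise the second does, because $P\lesssim r^3$ and $z(0)\ne0$. This is the only use of the assumption that $u$ is not exceptional. Thus $y_2=\mathrm O(r^{M-1})$. Also $\omega_2'=q^T\psi=\mathrm O(r^{1-M})$, so $\omega_2=\mathrm O(r^{2-M}|\ln r|)$. Therefore $y_2\omega_2=\mathrm O(r|\ln r|)\to0$, as required.

**D.** Insert (13) and (4) into $S_2=OS_0O^T$. The matrix $J$ commutes with rotations and exchanges diagonal entries, so

$$
S_2=R(\epsilon_0+\theta)\,\mathrm{diag}(e^{2i\delta_{0;2}},e^{2i\delta_{0;1}})\,R(\epsilon_0+\theta)^T .
$$

Comparison with (4) completes the proof. ∎

### 3.3. Iteration

The condition at infinity in (1) is exactly the one that part B provides for $V_2$. The theorem can therefore be applied again whenever $V_2$ is physical at the origin. Each non-exceptional step, with parameter $\chi_j$, exchanges the labels of the eigenphase shifts and adds $\pm(-1)^m\arctan[k^2/(2\chi_j^2)]$ to the mixing angle.

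## 4. The exceptional case and an example

We first show that the restriction in parts C and D is necessary.

**Proposition 1.** *If $u$ is exceptional, statements C and D are false for every $k>0$.*

*Proof.* Since $z(0)=0$, we have $z=\int_0^rp^Tq^*dt=\mathrm O(r^{\sigma-\mu+1})$. On the other hand, (II) gives

$$
4i\chi^2z=\mathrm W[p,q^*]=-r^{\sigma-\mu-1}\left[(\sigma+\mu)\,a^Tb^*+\mathrm o(1)\right].
$$

Hence $a^Tb^*=0$, and the integral shows that $z=\mathrm o(r|p||q|)$. By (15) and (16),

$$
y_1\sim p^*/P,\qquad y_2\sim-q^*/Q\qquad(r\to0),
\tag{17}
$$

with relative errors tending to zero in norm. For $\mu=0$ and for $\mu=1$, it follows that $|y_2|$ has a non-zero limit.

The vector $b$ has non-zero components only in channels with $\nu_j=\mu$. So (II) provides a regular solution $\psi=r^{\mu+1}(b^*+\mathrm o(1))$ at energy $k^2$, and $\mathrm W[q,\psi]\to(2\mu+1)|b|^2\ne0$. Thus $y_2\omega_2$ does not tend to zero, while $\psi-y_1\omega_1=\mathrm O(r)$ as before. Consequently $L\psi$ is not regular, and neither is $\Psi_2$.

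By (I) applied to $H_2$, no other solution has the asymptotic form (14). So $OS_0O^T$ is not the scattering matrix. Statement D describes this same matrix and fails with C. ∎

Exceptional solutions occur even when both potentials are physical. Take

$$
V_0=\mathrm{diag}\left(-\frac2{\cosh^2(r-1)},\ \frac2{\sinh^2r}\right),\qquad \chi=\tanh1,
$$

for which $l=0$ and $\nu=\mathrm{diag}(0,1)$. Direct substitution shows that

$$
f(k,r)=\frac{e^{ikr}}{1-ik}\,\mathrm{diag}\big(\tanh(r-1)-ik,\ \coth r-ik\big).
$$

Put $\hat q=(1-ik_1)q$. As $-ik_1=\chi-i\chi$, the components behave at the origin as

$$
p_1\sim a_1r,\qquad p_2\sim a_2r^2,\qquad \hat q_1\to\pm\chi,\qquad \hat q_2\sim r^{-1}.
$$

Here $a_1,a_2\ne0$ because the channels are uncoupled. These are the leading powers prescribed in [1]. (The relative error printed there as $\mathrm o(r)$ must be read as $\mathrm o(1)$ when some $\nu_j=0$, since otherwise the existence lemma of [1] already fails for $V_0=0$.)

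The leading coefficients of $\hat q$ are real, so

$$
\mathrm W[p,\hat q^*](0)=\mp\chi a_1-3a_2=\mathrm W[p,\hat q](0)=0 .
$$

Thus $\mu=1$ and $z(0)=0$, and $u$ is exceptional.

By (17), $rW_2=r(y_1p^T+y_2q^T)\to\mathrm{diag}(3,-1)$. All the functions involved are meromorphic at $r=0$, so $W_2-\mathrm{diag}(3,-1)/r$ is analytic there. Hence

$$
V_2=\mathrm{diag}(6,0)\,r^{-2}+\mathrm O(1).
$$

This potential is physical, with singularity indices $(2,0)$, yet by Proposition 1 its scattering matrix is not $OS_0O^T$. The argument of [1] predicts the indices $(0,1)$, because it tacitly takes the leading coefficients of the intermediate solution $\tilde u$ to be non-zero.

## 5. Conclusion

Once the Wronskian is known to be invertible, the eigenphase preserving theorem follows from the linear system (11) at infinity and Cramer's formula (16) at the origin. Equal and unequal partial waves are handled by the same calculation.

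The estimate at the origin also covers the configurations set aside in [1], namely $|\nu_1-\nu_2|=2$, and $\nu_1=\nu_2$ with $a$ parallel to $b$. For non-exceptional $u$, the solution (14) vanishes at the origin whether or not $V_2$ is physical. The only obstruction is the one in Proposition 1, which should be checked whenever a singularity index equals $0$ or $1$.
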